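\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\F}{\mathcal F}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the maximal inequality for a magnetic Schr\"odinger operator with complex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purpose of this note is to give a short proof of the inequality
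\[
\|Wu\|^2\le C\big(\|(-\Delta_{\Ab}+W)u\|^2+\|u\|^2\big),\qquad u\in C_0^\infty(\R^d),
\]
which Helffer and Nourrigat established for $W=\sum_\ell U_\ell^2+iV$ under a finite type condition on the potentials and the magnetic field. The proof uses one explicit weight with a small parameter, integration by parts and the Cauchy--Schwarz inequality. It needs no localization and no preliminary subelliptic estimate.
\end{abstract}

\section{Introduction}

We consider in $L^2(\R^d)$ the operator
\[
P=P_{\Ab,W}=\sum_{j=1}^d X_j^2+W,\qquad X_j=-i\pa_j-A_j,\qquad W=\sum_{\ell=1}^pU_\ell^2+iV,
\]
where $A_j$, $U_\ell$ and $V$ are real $C^\infty$ functions. Two estimates for $u\in C_0^\infty(\R^d)$ serve to describe the domain of its closure:
\begin{itemize}
\item the maximal inequality for the potential,
\begin{equation}\label{max}
\|Wu\|^2\le C\big(\|Pu\|^2+\|u\|^2\big);
\end{equation}
\item its counterpart for the magnetic derivatives,
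\begin{equation}\label{max2}
\sum_j\|X_ju\|^2+\sum_{j,k}\|X_jX_ku\|^2\le C\big(\|Pu\|^2+\|u\|^2\big).
\end{equation}
\end{itemize}

For polynomial coefficients, such estimates go back to the theory of maximal hypoellipticity on nilpotent groups \cite{HNbook}. The selfadjoint case was taken further by D.~Guibourg (1992) \cite{Gu} and then, in $L^p$ and under reverse H\"older conditions, by Z.~Shen (1995, 1996) \cite{Sh1,Sh2} and by P.~Auscher and B.~Ben Ali (2007) \cite{ABA}. The recent extension \cite{ALL} of this line of work assumes a sectorial potential, which excludes $W=iV$.

For non-sectorial potentials, Y.~Almog and B.~Helffer (2015) \cite{AH} and D.~Krej\v{c}i\v{r}\'{\i}k, N.~Raymond, J.~Royer and P.~Siegl (2017) \cite{KRRS} argue with multipliers. The second paper obtains \eqref{max} when, with $B$ the magnetic field,
\begin{equation}\label{krrs}
|\nabla W|+|\nabla B|=o\big((1+|W|+|B|)^{3/2}\big)\qquad\text{as }|x|\to\infty .
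\end{equation}
This condition already fails for $-\Delta+ix_1x_2$. B.~Helffer and J.~Nourrigat (2017) \cite{HN} proved \eqref{max} in a class $\mathcal T(r,C_0)$ which allows such zeros and covers all polynomials. We know of no other proof in that generality.

We give here a direct proof of their theorem under the same hypothesis. Section~\ref{s2} recalls the hypothesis and explains what we borrow from earlier work. Section~\ref{s3} contains the proof, which invokes no outside result. When $r\ge1$, a few more lines give \eqref{max2}, for which \cite{HN} appeals to other theorems and to an additional assumption on $\Ab$.

\section{Kohn's approach and localization}\label{s2}

\subsection{The class $\mathcal T(r,C_0)$}

Let $B_{jk}=\pa_jA_k-\pa_kA_j$. For $q\ge1$, let $\F_q$ be the finite family formed by
\[
\pa^\alpha U_\ell\quad(|\alpha|=q-1),\qquad
\pa^\alpha B_{jk}\quad(j<k,\ |\alpha|=q-2),\qquad
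\pa^\alpha V\quad(|\alpha|=q-2).
\]
We call $q=q(F)$ the \emph{degree} of $F\in\F_q$. Members with different labels are regarded as distinct, even if they coincide as functions. Thus $U_\ell$ has degree $1$, $B_{jk}$ and $V$ have degree $2$, and each derivative adds $1$ to the degree. We fix an integer $r\ge0$ and put $\F=\F_1\cup\dots\cup\F_{r+1}$.

\begin{definition}
The pair $(\Ab,W)$ belongs to $\mathcal T(r,C_0)$ if
\begin{equation}\label{T}
\sum_{F\in\F_{r+2}}|F|\le C_0\Big(1+\sum_{F\in\F}|F|\Big)\qquad\text{on }\R^d .
\end{equation}
\end{definition}

This is exactly the condition $\check m_{r+1}\le C_0\,\check m^r$ of \cite{HN}, where $\check m_q=\sum_{F\in\F_{q+1}}|F|$ and $\check m^r=1+\sum_{F\in\F}|F|$.

\subsection{The Helffer--Mohamed and Helffer--Nourrigat results}

For $V=0$, B.~Helffer and A.~Mohamed (1988) \cite{HM} adapted Kohn's commutator argument \cite{Ko} to condition \eqref{T}. The argument passes from a function to its derivatives and halves an exponent at each step. Its extension to $V\neq0$ in \cite{HN} controls $\|(\check m^r)^\delta u\|$ for a small $\delta>0$.

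To reach \eqref{max}, Helffer and Nourrigat add a second stage. They define a radius $R(x,\mu)$ with a large parameter $\mu$, a device which they credit to the thesis of Mba-Y\'eb\'e. They show by Taylor's formula and Gronwall's lemma that it defines a slowly varying metric, and take H\"ormander's partition of unity for this metric. They then apply the first estimate to a rescaled operator on each small ball, sum over the balls and absorb the localization errors.

Our observation is that this second stage can be dropped. We run Kohn's argument once, with a weight $w$ that respects the degrees and in which every coefficient is multiplied by a small number $\eps$. No power of $w$ is then lost. The halving falls only on the exponent of $\eps$, and any positive power of $\eps$ is enough to conclude.

The individual ingredients are not new. The induction is that of \cite{Ko,HM}. The use of $V$ and $B_{jk}$ as multipliers appears in \cite{AH,KRRS,HN}. Weights with this homogeneity are familiar from \cite{MN,Sh1}. The parameter $\eps$ plays the role of $1/\mu$, and $w$ is an explicit smooth substitute for $1/R(\cdot,\mu)$.

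\section{Maximal estimates with a global weight}\label{s3}

\subsection{Main statement}

\begin{theorem}[{Helffer--Nourrigat \cite[Theorem 4.1]{HN}}]\label{main}
Let $(\Ab,W)\in\mathcal T(r,C_0)$. Then \eqref{max} holds for every $u\in C_0^\infty(\R^d)$, with a constant depending only on $d$, $p$, $r$ and $C_0$.
\end{theorem}

We write $\langle f,g\rangle=\int f\bar g\,dx$ and $Xu=(X_1u,\dots,X_du)$. The operators $X_j$ are symmetric on $C_0^\infty(\R^d)$ and satisfy
\begin{equation}\label{id}
X_j(gu)=gX_ju-i(\pa_jg)u,\qquad [X_j,X_k]=iB_{jk},\qquad \pa_j|u|^2=-2\Im(\bar u\,X_ju).
\end{equation}
The letter $C$ denotes constants depending only on $d$, $p$, $r$ and $C_0$. In particular, \emph{they do not depend on the parameter $\eps$ below}.

\subsection{The weight}

Let $n=2\cdot(r+1)!$ and $0<\eps\le1$. We set
\begin{equation}\label{w}
w=\Big(1+\sum_{F\in\F}(\eps F)^{n/q(F)}\Big)^{1/n},\qquad
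g_F=\eps\,w^{2-q(F)}F\quad(F\in\F).
\end{equation}
The exponents $n/q(F)$ are even integers, so these functions are real and smooth, and $w\ge1$.

\begin{lemma}\label{lem}
The following inequalities hold on $\R^d$:
\begin{gather}
\eps|F|\le Cw^{q}\qquad(F\in\F_q,\ q\le r+2),\label{a}\\
|\nabla w|\le Cw^2,\qquad |g_F|\le w^2,\qquad |\nabla g_F|\le Cw^3\qquad(F\in\F),\label{b}\\
w^2\le1+\sum_{F\in\F}|g_F|.\label{c}
\end{gather}
\end{lemma}

\begin{proof}
For $F\in\F$ of degree $q$, the definition of $w$ gives $\eps|F|\le w^q$, that is, $|g_F|\le w^2$. Multiplying \eqref{T} by $\eps$, we then get $\eps|F|\le Cw^{r+1}\le Cw^{r+2}$ for $F\in\F_{r+2}$. This proves \eqref{a}.

In particular $\eps|\nabla F|\le Cw^{q+1}$ for $F\in\F$ of degree $q$. We also have $|\eps F|^{n/q-1}\le w^{n-q}$. Differentiating $w^n$ therefore gives $w^{n-1}|\nabla w|\le Cw^{n+1}$, and the bound on $\nabla g_F$ follows from the product rule. Finally,
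\[
w^n\le w^{n-2}+\sum_{F\in\F}w^{n-q(F)}\,\eps|F|,
\]
and division by $w^{n-2}$ gives \eqref{c}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $u\in C_0^\infty(\R^d)$ and put
\[
N=\|w^2u\|+\|Pu\|,\qquad E=\Big(\|wXu\|^2+\sum_\ell\|wU_\ell u\|^2\Big)^{1/2}.
\]
Expanding $\Re\langle Pu,w^2u\rangle$ by means of \eqref{id} and using \eqref{b}, we find
\[
E^2\le\|Pu\|\,\|w^2u\|+2\,\|wXu\|\,\|u\nabla w\|\le N^2+CEN.
\]
Hence
\begin{equation}\label{E}
E\le CN .
\end{equation}
In view of \eqref{c}, it remains to show that each $\|g_Fu\|$ is small compared with $N$.

\begin{proposition}\label{prop}
If $F\in\F$ has degree $q$, then
\begin{equation}\label{key}
\|g_Fu\|\le C\,\eps^{2^{1-q}}N .
\end{equation}
\end{proposition}

\begin{proof}
We argue by induction on $q$ and write $g=g_F$. There are three cases.

\smallskip\noindent
\emph{(i) $F=U_\ell$.} Here $q=1$, and $\|gu\|=\eps\|wU_\ell u\|\le C\eps N$ by \eqref{E}.

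\smallskip\noindent
\emph{(ii) $F=V$ or $F=B_{jk}$.} Here $q=2$ and $g=\eps F$. By \eqref{id}, \eqref{b} and \eqref{E}, for all indices $a$, $b$,
\[
|\langle X_au,X_b(gu)\rangle|\le\|wXu\|\,\big(\|wXu\|+C\|w^2u\|\big)\le CN^2 .
\]
Moreover $|\langle Pu,gu\rangle|\le N^2$. Since
\begin{align*}
\langle Vu,gu\rangle&=\Im\Big(\langle Pu,gu\rangle-\sum_a\langle X_au,X_a(gu)\rangle\Big),\\
i\langle B_{jk}u,gu\rangle&=\langle X_ku,X_j(gu)\rangle-\langle X_ju,X_k(gu)\rangle,
\end{align*}
we obtain in both cases $\|gu\|^2=\eps\langle Fu,gu\rangle\le C\eps N^2$.

\smallskip\noindent
\emph{(iii) $F=\pa_kG$ with $G\in\F_{q-1}$.} By \eqref{id} and \eqref{b},
\[
\big|\pa_k\big(w^{2-q}g\,|u|^2\big)\big|\le Cw^{3-q}|u|\,\big(w^2|u|+w|X_ku|\big).
\]
Since $g_G=\eps w^{3-q}G$, an integration by parts, the Cauchy--Schwarz inequality and \eqref{E} give
\[
\|gu\|^2=\eps\int(\pa_kG)\,w^{2-q}g\,|u|^2\,dx
=-\eps\int G\,\pa_k\big(w^{2-q}g\,|u|^2\big)\,dx\le C\,\|g_Gu\|\,N .
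\]
By the induction hypothesis, the right-hand side is at most $C\eps^{2^{2-q}}N^2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

All degrees in $\F$ are at most $r+1$. Thus \eqref{c} and \eqref{key} yield
\[
\|w^2u\|\le\|u\|+C_1\,\eps^{2^{-r}}\big(\|w^2u\|+\|Pu\|\big),
\]
with $C_1=C_1(d,p,r,C_0)$. We now fix $\eps$ so that $C_1\eps^{2^{-r}}\le\frac12$. The norm $\|w^2u\|$ is finite because $u$ has compact support, so
\begin{equation}\label{final}
\|w^2u\|\le\|Pu\|+2\|u\| .
\end{equation}
By \eqref{a} with $q=1$ and $q=2$, we have $|W|\le C\eps^{-2}w^2$. This proves the theorem.\qed

\medskip
The same weight controls the derivatives.

\begin{corollary}
If $(\Ab,W)\in\mathcal T(r,C_0)$ with $r\ge1$, then \eqref{max2} holds for every $u\in C_0^\infty(\R^d)$.
\end{corollary}

\begin{proof}
We keep the value of $\eps$ just chosen, which depends only on $d$, $p$, $r$ and $C_0$. Since $r+2\ge3$, \eqref{a} gives $|B_{jk}|\le Cw^2$ and $|\nabla B_{jk}|\le Cw^3$. By \eqref{id}, $[X_j^2,X_k]=2iB_{jk}X_j+(\pa_jB_{jk})$. Therefore
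\begin{align*}
\sum_{j,k}\|X_jX_ku\|^2
&=\|(P-W)u\|^2+\sum_{j,k}\langle[X_j^2,X_k]u,X_ku\rangle\\
&\le\|(P-W)u\|^2+C\big(\|wXu\|+\|w^2u\|\big)\|wXu\|\le CN^2 .
\end{align*}
Finally $\|Xu\|\le CN$ by \eqref{E}, and $N\le2(\|Pu\|+\|u\|)$ by \eqref{final}.
\end{proof}

\begin{remark}
The argument works under a weaker hypothesis. Let $m=1+\sum_{F\in\F}|F|^{1/q(F)}$. There exists $\eta=\eta(d,p,r)>0$ such that \eqref{max} holds, with a constant depending on $d$, $p$, $r$ and $K$, whenever
\begin{equation}\label{weak}
\sum_{F\in\F_{r+2}}|F|\le\eta\,m^{r+2}+K .
\end{equation}
To see this, replace the term $1$ in the definition of $w$ by $\lambda^n$, with $\lambda\ge1$. The term $1$ in \eqref{c} becomes $\lambda^2$. Condition \eqref{T} served only to prove \eqref{a} for $q=r+2$. So if $\eps|F|\le w^{r+2}$ for all $F\in\F_{r+2}$, the proof applies with a constant $C_1$ depending only on $d$, $p$ and $r$. Fix $\eps$ according to this constant. We have $m\le Mw$ with $M=(1+\#\F)/\eps$, and $w\ge\lambda$. The required bound thus follows from \eqref{weak} if $\eta=\frac12M^{-r-2}$ and $\lambda^{r+2}\ge2K$. For $r=1$ and $W=iV$, condition \eqref{weak} covers \eqref{krrs}.
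\end{remark}

\begin{thebibliography}{99}

\bibitem{ALL} D.~Addona, V.~Leone and L.~Lorenzi, \emph{Magnetic Schr\"odinger operators with nonsymmetric matrix potentials: maximal inequalities and generation results}, arXiv:2612.50149.

\bibitem{AH} Y.~Almog and B.~Helffer, \emph{On the spectrum of non-selfadjoint Schr\"odinger operators with compact resolvent}, Comm. Partial Differential Equations 40 (2015), 1441--1466.

\bibitem{ABA} P.~Auscher and B.~Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials}, Ann. Inst. Fourier 57 (2007), 1975--2013.

\bibitem{Gu} D.~Guibourg, \emph{In\'egalit\'es maximales pour l'op\'erateur de Schr\"odinger}, Ph.D. thesis, Universit\'e de Rennes~I, 1992.

\bibitem{HM} B.~Helffer and A.~Mohamed, \emph{Caract\'erisation du spectre essentiel de l'op\'erateur de Schr\"odinger avec un champ magn\'etique}, Ann. Inst. Fourier 38, no.~2 (1988), 95--112.

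\bibitem{HNbook} B.~Helffer and J.~Nourrigat, \emph{Hypoellipticit\'e maximale pour des op\'erateurs polyn\^omes de champs de vecteurs}, Progress in Mathematics 58, Birkh\"auser, 1985.

\bibitem{HN} B.~Helffer and J.~Nourrigat, \emph{On the domain of a magnetic Schr\"odinger operator with complex electric potential}, arXiv:1709.08542 (2017).

\bibitem{Ko} J.~J.~Kohn, \emph{Pseudo-differential operators and hypoellipticity}, Proc. Sympos. Pure Math. 23, Amer. Math. Soc., 1973, 61--69.

\bibitem{KRRS} D.~Krej\v{c}i\v{r}\'{\i}k, N.~Raymond, J.~Royer and P.~Siegl, \emph{Non-accretive Schr\"odinger operators and exponential decay of their eigenfunctions}, Israel J. Math. 221 (2017), 779--802.

\bibitem{MN} A.~Mohamed and J.~Nourrigat, \emph{Borne inf\'erieure du spectre de l'op\'erateur de Schr\"odinger}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1988), 1--4.

\bibitem{Sh1} Z.~Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier 45 (1995), 513--546.

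\bibitem{Sh2} Z.~Shen, \emph{Estimates in $L^p$ for magnetic Schr\"odinger operators}, Indiana Univ. Math. J. 45 (1996), 817--841.

\end{thebibliography}

\end{document}
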